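\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,booktabs,hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Dispersive Constraints on a Kinetic Higgs Portal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Higgs coupling measurements have been found to constrain a momentum-dependent, $\mathbb{Z}_2$-symmetric Higgs portal only close to strong coupling. This finding relies on setting to zero a coefficient that the effective theory does not predict. We show that analyticity and unitarity bound this coefficient whenever an elementary Higgs doublet couples to the hidden sector through $\Phi^\dagger\Phi\,\mathcal{O}$, with $\mathcal{O}$ of ultraviolet dimension below three. For a light scalar with kinetic coupling $\eta_{KS}/\Lambda^2$ and negligible self-interactions below the cut-off $\Lambda$, the universal coupling shift is at least sixteen times the loop integral cut off at $\Lambda$, and this constant is optimal. A second bound allows for arbitrary rescattering in the hidden sector. For $\Lambda=1$~TeV, the FCC-ee reach improves from the vicinity of the perturbativity limit $|\eta_{KS}|\simeq 7$ to about $1.2$. The kinetic and standard portals cannot cancel in the Higgs couplings. A 70~GeV dark matter benchmark, so far considered out of reach, must lower the Higgs-strahlung cross section by at least 3.4\%, or by 0.8\% for strong rescattering.
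\end{abstract}

%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{sec:intro}
%%%%%%%%%%%%%%%%%%%
Particles without Standard Model (SM) charges can be as light as the electroweak scale and still have escaped the Large Hadron Collider (LHC). The Higgs portal~\cite{Patt} is one of the few ways to reach them. Its momentum-dependent version is of particular interest for dark matter, because it permits efficient annihilation while suppressing scattering on nuclei~\cite{Frigerio,Gross}. It is hard to test once invisible Higgs decays are closed. Off-shell production requires very high energies~\cite{Ruhdorfer}, which leaves the universal shift of the Higgs couplings~\cite{EM,CEM} as the natural target for a Higgs factory.

Anisha, Biermann, Englert and M\"uhlleitner~\cite{ABEM} computed this shift at one loop for
\begin{equation}
\label{eq:eft}
\mathcal{L}^{\rm EFT}=\mathcal{L}_{\rm SM}+\frac12(\partial S)^2-\frac{M_S^2}{2}S^2-\frac{\lambda_S}{4!}S^4
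-\Phi^\dagger\Phi\left(\frac{\eta_S}{2}S^2+\frac{\eta_{KS}}{\Lambda^2}\,\partial_\mu S\,\partial^\mu S\right),
\end{equation}
where $\Phi$ is the Higgs doublet and the cut-off is $\Lambda=1$~TeV. Three of their findings concern us here. Firstly, FCC-ee constrains $\eta_{KS}$ only near the perturbativity limit $|\eta_{KS}|\simeq7$. Secondly, $\eta_{KS}$ can cancel the shift due to $\eta_S$, and so hide a first-order electroweak phase transition. Thirdly, dark matter just above the Higgs decay threshold leaves no observable coupling deviation. The loop is ultraviolet (UV) divergent, and these results are obtained by setting the renormalised coefficients of the required Higgs operators to zero. A similar prescription is used in the recent study of fermion and vector portals in Ref.~\cite{Detering}. For the renormalisable portal there is no such ambiguity, and its electroweak precision effects are now known at two loops~\cite{Haisch}.

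It is known that dispersion relations fix the \emph{sign} of the relevant Higgs operator in broad classes of theories~\cite{LRV,Ahmed}; see also the spectral treatment of the Higgs propagator in~\cite{Hhat}. A sign alone does not guarantee a signal. In this work we bound the \emph{size} of the shift from below, in terms of the couplings in Eq.~\eqref{eq:eft}. The reason such a bound exists is that the $HSS$ vertex is an analytic function of the Higgs virtuality, so it cannot grow up to the cut-off and then simply switch off. Our first bound adapts the unitarity bounds on hadronic form factors~\cite{Meiman,Okubo,BGL}, with phase information included as in~\cite{Caprini,Abbas}. That technique is established, but we do not know of an earlier application to Higgs couplings. Our second bound follows from the exact solution of an extremal problem that includes the region below the cut-off as well. We have not found this solution in the literature. For the class of theories specified below, the two bounds change all three findings above.

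Section~\ref{sec:setup} states our assumptions and relates them to the one-loop calculation. In Sec.~\ref{sec:probes} we derive the bounds and the resulting collider reach. Section~\ref{sec:cosmo} applies them to the phase transition and to dark matter, and we conclude in Sec.~\ref{sec:conc}. The extremal problem is solved in appendix~\ref{app:extremal}.

%%%%%%%%%%%%%%%%%%%
\section{Momentum dependencies beyond the cut-off}
\label{sec:setup}
%%%%%%%%%%%%%%%%%%%
As in Ref.~\cite{ABEM}, we regard Eq.~\eqref{eq:eft} as the low-energy limit of a hidden sector that is coupled to the SM only through $\Phi^\dagger\Phi$,
\begin{equation}
\label{eq:uv}
\mathcal{L}=\mathcal{L}_{\rm SM}+\mathcal{L}_{\rm hid}-\Phi^\dagger\Phi\,\mathcal{O}\,.
\end{equation}
In unitary gauge $\Phi^\dagger\Phi=(v+H)^2/2$. We include the term $v^2\mathcal{O}/2$ in the hidden sector, which we treat exactly. Loops of visible fields are neglected, except in Sec.~\ref{sec:T}. We need the connected correlator and the form factor of $\mathcal{O}$,
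\begin{equation}
\Pi(q^2)=i\int {\rm d}^4x\,e^{iq\cdot x}\langle 0|T\{\mathcal{O}(x)\mathcal{O}(0)\}|0\rangle\,,\qquad
F(s)=\langle0|\mathcal{O}(0)|S(p_1)S(p_2)\rangle\,,
\end{equation}
with $s=(p_1+p_2)^2$. We make three assumptions.
\begin{enumerate}
\item[(A1)] The hidden sector is unitary, and the K\"all\'en--Lehmann representation needs at most one subtraction,
\begin{equation}
\label{eq:kl}
\Pi(q^2)=\Pi(0)+q^2\int_{4m_S^2}^\infty\frac{\rho(s)\,{\rm d}s}{s\,(s-q^2-i0)}\,,\qquad \rho\geq0\,.
\end{equation}
\item[(A2)] $F$ is real-analytic in the plane cut along $s\geq4m_S^2$, continuous up to the cut, and polynomially bounded.
\item[(A3)] The scale $\Lambda$ satisfies $\Lambda\geq2m_S$ and $\Lambda>m_H$. On $[4m_S^2,\Lambda^2]$ there is a H\"older-continuous phase $\delta(s)$, vanishing at threshold, such that $e^{-i\delta(s)}F(s+i0)$ is real.
\end{enumerate}
An operator of UV dimension $d$ has $\rho\sim s^{d-2}$, so (A1) holds for $d<3$. This includes every completion with a renormalisable portal coupling, however strongly the hidden sector interacts at the scale $\Lambda$. Assumption (A2) is the usual analyticity of the form factor of the lightest state when there are no bound states. Assumption (A3) mainly fixes notation. In the elastic region, Watson's theorem identifies $\delta$ with the $s$-wave phase shift of $SS$ scattering.

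The inverse Higgs propagator is $q^2-m_0^2+v^2\Pi(q^2)$. The masses of the SM gauge bosons and fermions, and their couplings to the field $H$, keep their SM form. All single-Higgs couplings are therefore rescaled by a common factor $\kappa$, the square root of the on-shell residue. The relative change of a production cross section such as $e^+e^-\to ZH$ is
\begin{equation}
\label{eq:delta}
\frac{\delta\sigma}{\sigma}=\kappa^2-1=-\frac{\Delta}{1+\Delta}\,,\qquad
\Delta=v^2\,{\rm Re}\,\Pi'(m_H^2)=v^2\int_{4m_S^2}^\infty\frac{\rho(s)\,{\rm d}s}{(s-m_H^2)^2}\,.
\end{equation}
We say that hidden Higgs decays are \emph{closed} if $2m_S>m_H$, or if $\rho$ vanishes quadratically at $m_H^2$. The integral then has a non-negative, integrable integrand. Otherwise it is a Hadamard finite part. Since each intermediate state contributes positively to $\rho$, keeping only $SS$ gives
\begin{equation}
\label{eq:unit}
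\rho(s)\geq\frac{\beta(s)}{32\pi^2}\,|F(s)|^2\,,\qquad\beta(s)=\sqrt{1-4m_S^2/s}\,.
\end{equation}

The effective theory fixes $F$ at small $s$. Normalising $S$ canonically in Eq.~\eqref{eq:eft}, we find at tree level
\begin{equation}
\label{eq:match}
F(s)=F_0-g\,s\,,\qquad
F_0=\frac{\eta_S+2\eta_{KS}m_S^2/\Lambda^2}{\alpha^2}\,,\qquad
g=\frac{\bar\eta}{\Lambda^2}\,,\qquad \bar\eta=\frac{\eta_{KS}}{\alpha^2}\,,
\end{equation}
where $\alpha^2=1-\eta_{KS}v^2/\Lambda^2$. In the full theory we define
\begin{equation}
F_0=F(0)\,,\qquad F_H=F(m_H^2)\,,\qquad g=-F'(0)\,,\qquad \tilde g=\frac{F_0-F_H}{m_H^2}\,.
\end{equation}
Direct detection measures $F_0$, and the decay $H\to SS$ measures $F_H$. The slopes $g$ and $\tilde g$ coincide in Eq.~\eqref{eq:match}. Our bounds are stated in terms of these exact quantities. They do not assume that $F$ stays linear up to $\Lambda$.

For comparison, we recall the one-loop result. Let $D_{1,2}$ be the denominators of the two $S$ propagators in the Higgs self-energy. Each vertex equals $F(q^2)+g(D_1+D_2)$. In dimensional regularisation the momentum-dependent part of the correlator is therefore $32\pi^2\,\Pi=F^2B_0+4gFA_0+2g^2q^2A_0$, in terms of the standard scalar integrals with mass $m_S$. Minimal subtraction with vanishing renormalised Higgs operators gives\footnote{For $\eta_S=0$, $-\Delta_{\overline{\rm MS}}/2$ reproduces the $A_0$ and $B_0$ terms of the coupling modifier in Ref.~\cite{ABEM}. The $B_0'$ term printed there lacks a factor $2m_S^2-m_H^2$, as its mass dimension also indicates.}
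\begin{equation}
\label{eq:msbar}
\Delta_{\overline{\rm MS}}=\frac{v^2}{32\pi^2}\,{\rm Re}\left[F_H^2B_0'(m_H^2)-2gF_HB_0(m_H^2)-2g^2A_0\right].
\end{equation}
Here $A_0=m_S^2[1+\ln(\mu^2/m_S^2)]$ and ${\rm Re}\,B_0(t)=\ln(\mu^2/m_S^2)+b(t)$, with
\begin{equation}
\label{eq:b}
b(t)={\rm P}\!\!\int_{4m_S^2}^\infty\!{\rm d}s\,\beta(s)\left[\frac1{s-t}-\frac1s\right]=
\begin{cases}
2-2\sqrt{\dfrac{4m_S^2}{t}-1}\,\arcsin\dfrac{\sqrt t}{2m_S}\,,&0<t<4m_S^2\,,\\[3mm]
2-\beta(t)\ln\dfrac{1+\beta(t)}{1-\beta(t)}\,,&t>4m_S^2\,.
\end{cases}
\end{equation}
Consider a light scalar whose invisible width is tuned away, $F_H=0$. Then Eq.~\eqref{eq:msbar} is negative for all $\mu\geq m_S$, whereas Eq.~\eqref{eq:delta} is positive. No theory that satisfies (A1) realises this choice of renormalised coefficients. We now determine how large the missing contribution has to be.

%%%%%%%%%%%%%%%%%%%
\section{Precision probes at the HL-LHC and Higgs factories}
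\label{sec:probes}
%%%%%%%%%%%%%%%%%%%
\subsection{Coupling modifications for general hidden sector interactions}
\label{sec:general}
%%%%%%%%%%%%%%%%%%%
Let $\Delta_>$ be the part of the integral in Eq.~\eqref{eq:delta} that comes from $s\geq\Lambda^2$. If hidden decays are closed, $\Delta\geq\Delta_>$. To bound $\Delta_>$ we use the variable $u=\sqrt{\Lambda^2-s}$. It maps the plane cut along $s\geq\Lambda^2$ onto ${\rm Re}\,u>0$, and it sends $s=0$ to $u=\Lambda$. We abbreviate
\begin{equation}
\beta_\Lambda=\beta(\Lambda^2)\,,\qquad\gamma=\sqrt{1-m_H^2/\Lambda^2}\,.
\end{equation}

We first remove the cut of $F$ below $\Lambda^2$ with the Omn\`es-type function
\begin{equation}
\ln\Omega=\frac1\pi\int_{-\Lambda\beta_\Lambda}^{\Lambda\beta_\Lambda}\frac{\delta(\Lambda^2-w^2)}{u-w}\,{\rm d}w
=\frac{\sqrt{\Lambda^2-s}}{\pi}\int_{4m_S^2}^{\Lambda^2}\frac{\delta(s')\,{\rm d}s'}{\sqrt{\Lambda^2-s'}\,(s'-s)}\,.
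\end{equation}
The first form is the Cauchy integral of a H\"older-continuous function that vanishes at both end points, so $\ln\Omega$ is bounded~\cite{Musk}. The second form shows that $\Omega$ has phase $\delta$ for $4m_S^2<s<\Lambda^2$, and that $|\Omega|=1$ for $s>\Lambda^2$. Hence $F/\Omega$ is real below $\Lambda^2$. By Schwarz reflection it is analytic for ${\rm Re}\,u>0$, and it has modulus $|F|$ on the boundary. The phase will enter only through $\omega_0=\ln\Omega$ and $\omega_1=\Lambda^2\,{\rm d}\ln\Omega/{\rm d}s$ at $s=0$,
\begin{equation}
\label{eq:omega}
\omega_0=\frac\Lambda\pi\int_{4m_S^2}^{\Lambda^2}\frac{\delta(s)\,{\rm d}s}{s\sqrt{\Lambda^2-s}}\,,\qquad
\omega_1=\frac\Lambda\pi\int_{4m_S^2}^{\Lambda^2}\frac{\delta(s)\,{\rm d}s}{s\sqrt{\Lambda^2-s}}\left(\frac{\Lambda^2}{s}-\frac12\right).
\end{equation}

Next we absorb the weight of the integral by defining
\begin{equation}
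\Psi(u)=\varphi(u)\,\frac{F}{\Omega}\,,\qquad
\varphi(u)=\frac{\sqrt u}{(u+\Lambda\gamma)^2}\left(\frac{u+\Lambda\beta_\Lambda}{u+\Lambda}\right)^{1/2}.
\end{equation}
On the boundary $u=ik$ we have $s=\Lambda^2+k^2$ and $|\varphi|^2=|k|\,\beta(s)/(s-m_H^2)^2$. Equation~\eqref{eq:unit} then gives
\begin{equation}
\label{eq:norm}
\Delta_>\geq\frac{v^2}{32\pi^2}\int_{-\infty}^\infty|\Psi(ik)|^2\,{\rm d}k\,.
\end{equation}
The function $\Psi$ is analytic and polynomially bounded in the half-plane, and it is square integrable on the boundary. It therefore belongs to the Hardy space $H^2$~\cite{Duren}. This space has the orthonormal basis $\sqrt{\Lambda/\pi}\,(u-\Lambda)^n/(u+\Lambda)^{n+1}$, $n\geq0$. The first two coefficients of $\Psi$ follow from its value and derivative at $u=\Lambda$, and Bessel's inequality reads
\begin{equation}
\label{eq:bessel}
\int_{-\infty}^\infty|\Psi(ik)|^2\,{\rm d}k\geq4\pi\Lambda\left[\Psi^2+\left(\Psi+2\Lambda\,\partial_u\Psi\right)^2\right]_{u=\Lambda}.
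\end{equation}
At $u=\Lambda$ we have $\partial_u=-2\Lambda\,\partial_s$ and
\begin{equation}
\varphi^2=\frac{1+\beta_\Lambda}{2\Lambda^3(1+\gamma)^4}\,,\qquad
\chi\equiv1+2\Lambda\,\partial_u\ln\varphi=\frac32+\frac1{1+\beta_\Lambda}-\frac4{1+\gamma}\,.
\end{equation}
Inserting these into Eqs.~\eqref{eq:norm} and~\eqref{eq:bessel} gives our first result. \emph{If (A1)--(A3) hold and hidden Higgs decays are closed, then}
\begin{equation}
\label{eq:boundI}
\boxed{\;\Delta\geq\Delta_>\geq\frac{v^2}{16\pi\Lambda^2}\,\frac{1+\beta_\Lambda}{(1+\gamma)^4}\,e^{-2\omega_0}
\left\{F_0^2+\left[4\Lambda^2g+(\chi+4\omega_1)F_0\right]^2\right\}.\;}
\end{equation}
This holds to all orders in the hidden sector couplings. The right-hand side is a positive definite form in $F_0$ and $g$.

For $F_0=0$ and $m_S,m_H\ll\Lambda$, the bound becomes
\begin{equation}
\label{eq:4pi}
\Delta\geq4\pi\,e^{-2\omega_0}\,\frac{v^2g^2\Lambda^2}{32\pi^2}\,.
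\end{equation}
The last factor is the estimate obtained by inserting Eq.~\eqref{eq:match} into the two-particle integral and stopping at $s=\Lambda^2$. Without rescattering, the region above the cut-off contributes at least $4\pi$ times this estimate.

Only attractive rescattering, $\delta>0$, weakens Eq.~\eqref{eq:4pi}. A single real scalar has no independent two-derivative quartic interaction, so for $\lambda_S=0$ its phase shift grows like $s^2$. We use
\begin{equation}
\label{eq:strong}
0\leq\delta(s)\leq\frac\pi2\,\frac{s^2}{\Lambda^4}
\qquad\Longrightarrow\qquad 0\leq\omega_0,\,\omega_1\leq\frac23\,,\qquad e^{-2\omega_0}\geq e^{-4/3}\simeq0.26\,,
\end{equation}
as a benchmark for strong rescattering. It allows the $SS$ amplitude to saturate unitarity at the cut-off. Any other phase can be inserted in Eq.~\eqref{eq:omega}. For example, $\delta\leq\pi s/(2\Lambda^2)$ gives $e^{-2\omega_0}\geq e^{-2}$.

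%%%%%%%%%%%%%%%%%%%
\subsection{Negligible self-interactions: The optimal bound}
\label{sec:optimal}
%%%%%%%%%%%%%%%%%%%
The collider analysis of Ref.~\cite{ABEM} neglects hidden self-interactions below the cut-off. In our language,
\begin{equation}
\label{eq:free}
\delta(s)=0\quad\text{and}\quad\rho(s)=\frac{\beta(s)}{32\pi^2}F(s)^2\qquad\text{for }4m_S^2\leq s<\Lambda^2\,.
\end{equation}
This is an idealisation, and Eq.~\eqref{eq:boundI} shows the effect of relaxing it. It lets us include the region below the cut-off, find the best constant, and treat open invisible decays. We take $2m_S\neq m_H$ and $\Lambda\geq e\,m_*$, where $m_*=\max(m_S,m_H/2)$.

Write $F(s)=F_H+(s-m_H^2)\,G(s)$, so that $G(0)=-\tilde g$. The function $G$ is analytic except for $s\geq\Lambda^2$. It is square integrable on this cut by Eqs.~\eqref{eq:kl} and~\eqref{eq:unit}. It follows that
\begin{equation}
\label{eq:cauchy}
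G(s)=\frac1\pi\int_{\Lambda^2}^\infty\frac{{\rm Im}\,G(s')}{s'-s-i0}\,{\rm d}s'\,.
\end{equation}
Indeed, by (A2) the two sides differ at most by a polynomial. Both are square integrable on the cut, so the polynomial vanishes. Expanding $|F|^2$ in Eq.~\eqref{eq:delta}, we obtain
\begin{equation}
\label{eq:expand}
\frac{32\pi^2}{v^2}\Delta\geq N^2+2F_H\,\ell+b'(m_H^2)F_H^2\,,
\end{equation}
with
\begin{equation}
N^2=\int_{4m_S^2}^\infty\beta\,|G|^2\,{\rm d}s\,,\qquad
\ell={\rm P}\!\!\int_{4m_S^2}^\infty\frac{\beta\,{\rm Re}\,G}{s-m_H^2}\,{\rm d}s\,.
\end{equation}
We bound $N$ from below and $|\ell|$ from above.

In appendix~\ref{app:extremal} we prove that every function of the form~\eqref{eq:cauchy} obeys
\begin{equation}
\label{eq:sixteen}
\int_{s_1}^\infty|G(s)|^2\,{\rm d}s\geq16\,(\Lambda^2-s_1)\,G(0)^2\qquad\text{for all }0\leq s_1<\Lambda^2\,.
\end{equation}
Since $\beta$ increases from zero at threshold, we can write $\beta(s)=\int_{4m_S^2}^s\beta'(s_1)\,{\rm d}s_1$ with $\beta'\geq0$. Exchanging the integrations, using Eq.~\eqref{eq:sixteen} and integrating by parts gives
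\begin{equation}
\label{eq:N}
N^2=\int_{4m_S^2}^\infty\!{\rm d}s_1\,\beta'(s_1)\int_{s_1}^\infty\!|G|^2\,{\rm d}s
\geq16\,\tilde g^2\int_{4m_S^2}^{\Lambda^2}\!\beta'(s_1)(\Lambda^2-s_1)\,{\rm d}s_1=16\,\tilde g^2I\,,
\end{equation}
where
\begin{equation}
I=\int_{4m_S^2}^{\Lambda^2}\beta\,{\rm d}s=\Lambda^2\beta_\Lambda-2m_S^2\ln\frac{1+\beta_\Lambda}{1-\beta_\Lambda}\,.
\end{equation}

For the interference term, we insert Eq.~\eqref{eq:cauchy} into $\ell$. The integrations can be exchanged because the Hilbert transform is antisymmetric on $L^2$, and because $m_H^2$ lies away from the cut of $G$. Partial fractions and Eq.~\eqref{eq:b} give
\begin{equation}
\label{eq:ell}
\ell=\frac1\pi\int_{\Lambda^2}^\infty{\rm Im}\,G(s)\,\frac{b(m_H^2)-b(s)}{s-m_H^2}\,{\rm d}s\,.
\end{equation}
Above threshold, Eq.~\eqref{eq:b} implies
\begin{equation}
\label{eq:bprime}
-t\,b'(t)=1+\frac{1-\beta^2}{2\beta}\ln\frac{1+\beta}{1-\beta}\in[1,2]\,,\qquad
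\ln\frac t{4m_S^2}\leq2-b(t)\leq\ln\frac t{m_S^2}\,.
\end{equation}
The lower bound on $2-b$ follows by integrating the first relation. The upper bound follows from $(1+\beta)/(1-\beta)\leq t/m_S^2$. For $2m_S<m_H$ we thus have $0\leq b(m_H^2)-b(s)\leq\ln(4s/m_H^2)$. For $2m_S>m_H$ we have $0<b(m_H^2)<2$, and so $-2\leq b(m_H^2)-b(s)\leq\ln(s/m_S^2)$. As $\Lambda\geq e\,m_*$, in both cases $|b(m_H^2)-b(s)|\leq\ln(s/m_*^2)$ for $s\geq\Lambda^2$. In this range also $\beta\geq\beta_\Lambda$ and $s-m_H^2\geq\gamma^2s$. The Cauchy--Schwarz inequality applied to Eq.~\eqref{eq:ell} now yields
\begin{equation}
\label{eq:C}
|\ell|\leq C\,N\,,\qquad C^2=\frac{L^2+2L+2}{\pi^2\beta_\Lambda\gamma^4\Lambda^2}\,,\qquad L=\ln\frac{\Lambda^2}{m_*^2}\,.
\end{equation}
Completing the square in Eq.~\eqref{eq:expand} and using Eq.~\eqref{eq:N} gives our second result. \emph{If (A1), (A2) and Eq.~\eqref{eq:free} hold, then on either side of the Higgs decay threshold}
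\begin{equation}
\label{eq:boundII}
\boxed{\;\Delta\geq\frac{v^2}{32\pi^2}\left\{\left(4|\tilde g|\sqrt I-C|F_H|\right)_+^2+\left[b'(m_H^2)-C^2\right]F_H^2\right\},\;}
\end{equation}
where $(x)_+=\max(x,0)$. The term $b'(m_H^2)F_H^2$ is the familiar one-loop result of the standard portal. The first term takes the place of the scheme-dependent terms in Eq.~\eqref{eq:msbar}.

For $F_H=0$ and $m_S\ll\Lambda$, Eq.~\eqref{eq:boundII} reduces to
\begin{equation}
\label{eq:headline}
\kappa^{-2}-1\geq16\,\frac{v^2\tilde g^2\Lambda^2}{32\pi^2}\simeq\frac{\bar\eta^2}{2\pi^2}\frac{v^2}{\Lambda^2}\,.
\end{equation}
The constant 16 cannot be increased under our assumptions. For $m_S\to0$ it is attained when Eq.~\eqref{eq:unit} is an equality and
\begin{equation}
F(s)=-\tilde g\,(s-m_H^2)\;{}_2F_1\!\left(\tfrac34,\tfrac54;2;s/\Lambda^2\right).
\end{equation}
The logarithmic singularity of this function at $\Lambda^2$ can be smoothed at arbitrarily small cost. We do not claim that a particular field theory realises it. Weakly coupled completions lie well above the bound. For example, a narrow mediator of mass $M\simeq\Lambda$ and width $\Gamma$, such as the radial mode of~\cite{Gross}, has $G\simeq-\tilde gM^2/(M^2-s-iM\Gamma)$. This replaces 16 by $\pi M/\Gamma$.

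%%%%%%%%%%%%%%%%%%%
\subsection{Sensitivity of Higgs coupling measurements}
\label{sec:reach}
%%%%%%%%%%%%%%%%%%%
We now evaluate the closed expressions above using Eq.~\eqref{eq:match}, with $v=246$~GeV, $m_H=125$~GeV and, unless stated otherwise, $\Lambda=1$~TeV. We adopt the sensitivities to $\delta\sigma/\sigma$ used in Ref.~\cite{ABEM}, which are 2\% at the HL-LHC and 0.31\% at FCC-ee. Table~\ref{tab:bounds} compares the bounds with Eq.~\eqref{eq:msbar}. Without rescattering, the smallest allowed shift exceeds the minimally subtracted one by more than two orders of magnitude in every row.

\begin{table}[t]
\centering
\begin{tabular}{llcccc}
\toprule
&&&\multicolumn{3}{c}{lower bound on $\Delta/\bar\eta^2$}\\
\cmidrule(l){4-6}
$m_S$&scenario&$\Delta_{\overline{\rm MS}}/\bar\eta^2$&Eq.~\eqref{eq:boundII}&Eq.~\eqref{eq:boundI}, $\delta=0$&Eq.~\eqref{eq:boundI}, strong\\
\midrule
30 GeV&$F_H=0$&$-1.3\times10^{-6}$&$3.02\times10^{-3}$&$2.44\times10^{-3}$&$6.4\times10^{-4}$\\
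70 GeV&$F_0=0$&$+1.3\times10^{-5}$&$2.83\times10^{-3}$&$2.43\times10^{-3}$&$6.4\times10^{-4}$\\
100 GeV&$F_0=0$&$+2\times10^{-7}$&$2.68\times10^{-3}$&$2.42\times10^{-3}$&$6.3\times10^{-4}$\\
120 GeV&$\eta_S=0$&$-6.9\times10^{-6}$&$2.57\times10^{-3}$&$2.41\times10^{-3}$&$6.3\times10^{-4}$\\
\bottomrule
\end{tabular}
\caption{\label{tab:bounds}The minimally subtracted shift at $\mu=m_H$ and the dispersive bounds, for $\Lambda=1$~TeV. The last column allows any phase that satisfies Eq.~\eqref{eq:strong}. The first and last rows are the scenarios used for the coupling analysis of Ref.~\cite{ABEM}. The middle rows have no tree-level direct detection signal.}
\end{table}

The reach does not depend on a special choice of $\eta_S$. For $\delta=0$, minimising Eq.~\eqref{eq:boundI} over $F_0$ gives
\begin{equation}
\label{eq:marg}
\Delta\geq\Delta_>\geq\frac{v^2\bar\eta^2}{\pi\Lambda^2}\,\frac{1+\beta_\Lambda}{(1+\gamma)^4(1+\chi^2)}\geq2.34\times10^{-3}\,\bar\eta^2
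\qquad(m_H/2<m_S\leq200~{\rm GeV})\,.
\end{equation}
An SM-like measurement then implies $|\bar\eta|<3.0$ at the HL-LHC. At FCC-ee it implies
\begin{equation}
\label{eq:reach}
|\bar\eta|<1.16\,,\qquad\text{that is}\qquad-1.25<\eta_{KS}<1.09\,,
\end{equation}
about a factor of six inside the perturbativity limit. For the scenarios of Table~\ref{tab:bounds}, Eq.~\eqref{eq:boundII} improves this to $|\bar\eta|\lesssim1.1$, while strong rescattering relaxes it to $|\bar\eta|\lesssim2.2$.

Lighter scalars are covered by Eq.~\eqref{eq:boundII}. Their invisible width is $\kappa^2v^2\beta(m_H^2)F_H^2/(32\pi m_H)$, and the visible width is $\kappa^2\times4.1$~MeV. The limit of 10.7\% on the invisible branching ratio~\cite{ATLAS} then gives $F_H^2<3.7\times10^{-4}$ for $m_S\leq60$~GeV. With $b'(m_H^2)\geq-2/m_H^2$ from Eq.~\eqref{eq:bprime}, we obtain
\begin{equation}
\Delta\geq1.916\times10^{-4}\left[(3.90\,|\bar\eta|-0.042)_+^2-0.05\right].
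\end{equation}
FCC-ee therefore reaches $|\bar\eta|\simeq1.05$ for every allowed $\eta_S$. This includes the tuned line $F_H=0$, on which searches for invisible decays are blind.

These limits can be compared with direct production. The derivative portal of Ref.~\cite{Ruhdorfer} corresponds to $F_0=0$ and $g=c_d/f^2$. For $m_S=100$~GeV, the 95\% confidence level reach on $|g|^{-1/2}$ found there is 0.28~TeV at the HL-LHC, 0.54~TeV at a 3~TeV CLIC and 0.88~TeV at FCC-hh, with the effective theory used up to $4\pi|g|^{-1/2}$. Taking $|\delta\sigma/\sigma|<0.62\%$ as the corresponding FCC-ee limit, we find
\begin{equation}
|g|^{-1/2}\gtrsim
\begin{cases}
0.81~(0.56)~{\rm TeV}\,,&\Lambda=1~{\rm TeV}\,,\\
1.17~(0.80)~{\rm TeV}\,,&\Lambda=2~{\rm TeV}\,,
\end{cases}
\end{equation}
where the values in brackets allow for strong rescattering. Within the class of theories~\eqref{eq:uv}, the guaranteed reach of FCC-ee is thus comparable to the direct reach of a 100~TeV collider. At fixed $g$ the bound on $\Delta$ grows like $\Lambda^2$, so postponing the completion to higher scales makes the portal easier to see. Conversely, new hidden states well below 1~TeV weaken the bound, but they also invalidate Eq.~\eqref{eq:eft} at that lower scale.

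%%%%%%%%%%%%%%%%%%%
\subsection{Electroweak precision observables}
\label{sec:T}
%%%%%%%%%%%%%%%%%%%
The same spectral weight contributes to the oblique $T$ parameter through one visible loop. We take $2m_S>m_H$ and work to first order in $\rho$. With ${\rm d}\nu=v^2\rho(s)\,{\rm d}s/(s-m_H^2)^2$, Eq.~\eqref{eq:kl} gives the Higgs propagator
\begin{equation}
\frac1{q^2-m_H^2}+\int{\rm d}\nu(s)\left[\frac1{q^2-s}-\frac1{q^2-m_H^2}\right].
\end{equation}
This describes mixing with a continuum of singlets. The known singlet result~\cite{Barger} therefore gives
\begin{equation}
\begin{split}
T&=\int{\rm d}\nu(s)\left[T_H(s)-T_H(m_H^2)\right],\\
T_H(s)&=-\frac{3}{16\pi s_w^2m_W^2}\left[m_Z^2\,\tau\!\left(\frac s{m_Z^2}\right)-m_W^2\,\tau\!\left(\frac s{m_W^2}\right)\right],
\end{split}
\end{equation}
where $\tau(x)=x\ln x/(x-1)$ and $s_w$ is the sine of the weak mixing angle. For the standard portal, a dispersive representation of this two-loop effect was given in Ref.~\cite{Haisch}.

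The function $\tau(x)=\int_0^1{\rm d}t\,x/(1-t+tx)$ is concave. Hence $\tau'(s/m_Z^2)\geq\tau'(s/m_W^2)$, and $T_H$ decreases with $s$. All contributions to $T$ are negative, and keeping those above the cut-off gives
\begin{equation}
T\leq\left[T_H(\Lambda^2)-T_H(m_H^2)\right]\Delta_>\simeq-0.25\,\Delta_>
\end{equation}
for $s_w^2=0.231$. Equation~\eqref{eq:boundI} thus bounds $T$ as well. Under the conditions of Eq.~\eqref{eq:marg}, $T\leq-5.7\times10^{-4}\,\bar\eta^2$. The deficit in Higgs production must be accompanied by a negative $T$ parameter.

%%%%%%%%%%%%%%%%%%%
\section{Consequences for early universe scenarios}
\label{sec:cosmo}
%%%%%%%%%%%%%%%%%%%
\subsection{Visibility of a first-order phase transition}
%%%%%%%%%%%%%%%%%%%
A strong first-order transition in the standard portal needs a sizeable $\eta_S$. For $m_S>m_H/2$, Ref.~\cite{ABEM} found that the associated one-loop coupling shift can be cancelled by values $|\eta_{KS}|\lesssim6$. Such zeros of Eq.~\eqref{eq:msbar} do not survive in any completion that satisfies (A1) and (A2).

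To see this without any assumption on the cut-off or on $\lambda_S$, we apply Eq.~\eqref{eq:boundI} with its scale $\Lambda$ set to $2m_S$. Assumption (A3) is then empty and $\omega_0=\omega_1=0$. With $\gamma_S=\sqrt{1-m_H^2/4m_S^2}$ we obtain
\begin{equation}
\label{eq:nogap}
\Delta\geq\frac{v^2}{64\pi m_S^2(1+\gamma_S)^4}\left\{F_0^2+\left[16m_S^2g+\left(\frac52-\frac4{1+\gamma_S}\right)F_0\right]^2\right\}.
\end{equation}
The shift can vanish only if both portal couplings vanish.

The first term has a direct meaning for the phase transition. By the Feynman--Hellmann relation, $F_0=2\,\partial m_S^2/\partial v^2$ measures how strongly the mass of $S$ responds to the Higgs background. Let $\Delta_{\rm std}=v^2F_0^2\,b'(m_H^2)/32\pi^2$ be the shift in the standard portal with the same $m_S$ and $F_0$. Then
\begin{equation}
\frac{\Delta}{\Delta_{\rm std}}\geq\frac{\pi}{2m_S^2(1+\gamma_S)^4\,b'(m_H^2)}\;\xrightarrow{\;m_S\gg m_H\;}\;\frac{3\pi}{16}\simeq0.59\,.
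\end{equation}
The bound equals 0.65, 0.64 and 0.60 for $m_S=70$, 100 and 200~GeV. At these masses no momentum dependence, at any order in the derivative expansion, can remove much more than 40\% of the signal. A large kinetic coupling has the opposite effect. For $|\eta_{KS}|=6$ we have $|\bar\eta|\geq4.4$, and without rescattering Eq.~\eqref{eq:marg} gives $\delta\sigma/\sigma\leq-4.3\%$.

%%%%%%%%%%%%%%%%%%%
\subsection{Dark matter above the Higgs decay threshold}
%%%%%%%%%%%%%%%%%%%
According to Ref.~\cite{ABEM}, the relic abundance and the direct detection limits are both reproduced near
\begin{equation}
m_S\simeq70~{\rm GeV}\,,\qquad|\eta_{KS}|\simeq4.5\,,\qquad\eta_S\simeq0.04\,,\qquad\Lambda=1~{\rm TeV}\,.
\end{equation}
We take these values as input. Direct detection requires $F_0\simeq0$, which selects $\eta_{KS}<0$ and gives $\bar\eta^2\simeq12.5$. Equation~\eqref{eq:msbar} then yields $\delta\sigma/\sigma\simeq-0.017\%$. This agrees with the finding of that work that the point is beyond the reach of FCC-ee. The second row of Table~\ref{tab:bounds} gives instead
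\begin{equation}
\frac{\delta\sigma}{\sigma}\lesssim
\begin{cases}
-3.4\%\,,&\text{no rescattering below }\Lambda\,,\\
-0.8\%\,,&\text{strong rescattering, Eq.~\eqref{eq:strong}}\,.
\end{cases}
\end{equation}
These deficits are about 11 and 2.6 times the FCC-ee precision, and the first also exceeds the HL-LHC target. The large coupling needed for annihilation below the $WW$ threshold therefore makes this scenario testable, although it has neither an invisible Higgs decay nor an appreciable direct detection signal.

%%%%%%%%%%%%%%%%%%%
\section{Summary and conclusions}
\label{sec:conc}
%%%%%%%%%%%%%%%%%%%
The Higgs coupling shift induced by a kinetic portal cannot be calculated in the effective theory, but it can be bounded from below. Equation~\eqref{eq:boundI} does so for arbitrary hidden sector interactions. Equation~\eqref{eq:boundII} applies when these are negligible below the cut-off, and its leading constant is optimal for a light scalar. Neither depends on a renormalisation scheme.

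For a TeV cut-off and negligible rescattering, the guaranteed shift is more than a hundred times the minimally subtracted one in the scenarios we compared. FCC-ee then probes $|\eta_{KS}|$ of about 1.2, well inside the perturbative range. The kinetic coupling cannot hide the standard portal from Higgs coupling measurements, and the dark matter region near 70~GeV becomes a target for a Higgs factory.

The bounds apply at leading order in visible-sector loops, to an elementary Higgs doublet that couples to the hidden sector only through $\Phi^\dagger\Phi$. They do not cover a composite Higgs, a portal operator of UV dimension three or more, or a cancellation against new states with electroweak charges. If a kinetic portal were established by direct production, Higgs couplings closer to the SM than our bounds allow would point to one of these possibilities, or to additional hidden dynamics below the assumed cut-off.

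\appendix
%%%%%%%%%%%%%%%%%%%
\section{Solving the extremal problem}
\label{app:extremal}
%%%%%%%%%%%%%%%%%%%
We prove Eq.~\eqref{eq:sixteen} by Wiener--Hopf factorisation~\cite{Noble}. The variable $x=(s-s_1)/(\Lambda^2-s_1)$ moves the start of the cut to $x=1$, and it moves $s=0$ to a point $x_0\leq0$. It thus suffices to show that, for real $j\in L^2(1,\infty)$,
\begin{equation}
\label{eq:lemma}
G(x)=\frac1\pi\int_1^\infty\frac{j(y)\,{\rm d}y}{y-x-i0}
\quad\Longrightarrow\quad
\int_0^\infty|G(x)|^2\,{\rm d}x\geq16\,G(x_0)^2\quad\text{for all }x_0\leq0\,.
\end{equation}

We use the Paley--Wiener theorem~\cite{Duren} in its Mellin form. It states that $\psi\mapsto\int_0^1\psi(t)\,t^{p-1/2}{\rm d}t$ is an isometry from $L^2(0,1)$ onto the Hardy space $H^2$ of the half-plane ${\rm Re}\,p>0$, where the norm is taken on $p=ik$ with measure ${\rm d}k/2\pi$. After substituting $y=1/t$, it shows that
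\begin{equation}
\hat\jmath(p)=\int_1^\infty j(y)\,y^{-p-1/2}\,{\rm d}y
\end{equation}
belongs to $H^2$. On the positive axis, ${\rm Im}\,G$ equals $j$, extended by zero to $x<1$. The standard integral
\begin{equation}
\frac1\pi\,{\rm P}\!\!\int_0^\infty\frac{x^{-1/2-ik}}{y-x}\,{\rm d}x=i\tanh(\pi k)\,y^{-1/2-ik}
\end{equation}
shows that ${\rm Re}\,G$ has the Mellin transform $i\tanh(\pi k)\,\hat\jmath(ik)$. Plancherel's theorem then gives
\begin{equation}
\label{eq:planch}
\int_0^\infty|G|^2\,{\rm d}x=\int_{-\infty}^\infty\frac{{\rm d}k}{2\pi}\left(1+\tanh^2\pi k\right)|\hat\jmath(ik)|^2\,.
\end{equation}

The weight can be factorised explicitly. Define
\begin{equation}
W(p)=\sqrt2\;\frac{\Gamma(p+\frac12)^2}{\Gamma(p+\frac14)\,\Gamma(p+\frac34)}\,.
\end{equation}
The reflection formula gives $|\Gamma(\frac12+ik)|^2=\pi/\cosh\pi k$ and $|\Gamma(\frac14+ik)\Gamma(\frac34+ik)|^2=2\pi^2/\cosh2\pi k$. Therefore
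\begin{equation}
|W(ik)|^2=\frac{\cosh2\pi k}{\cosh^2\pi k}=1+\tanh^2\pi k\,.
\end{equation}
For ${\rm Re}\,p\geq0$, $W$ has neither zeros nor poles, and it tends to $\sqrt2$ at infinity. Multiplication by $W$ is thus a bijection of $H^2$. There is consequently a one-to-one correspondence between $j$ and real $\psi\in L^2(0,1)$ such that
\begin{equation}
\label{eq:psi}
W(p)\,\hat\jmath(p)=\int_0^1\psi(t)\,t^{p-1/2}\,{\rm d}t\,,\qquad
\int_0^\infty|G|^2\,{\rm d}x=\int_0^1\psi^2\,{\rm d}t\,.
\end{equation}

The Taylor coefficients of $G$ at the origin are $\hat\jmath(n+\frac12)/\pi$. Using $\Gamma(\frac34)\Gamma(\frac54)=\pi/(2\sqrt2)$, we find
\begin{equation}
\frac1{\pi\,W(n+\frac12)}=\frac14\,\frac{(\frac34)_n(\frac54)_n}{(n!)^2}\,,
\end{equation}
where $(a)_n$ is the Pochhammer symbol. Summing the series with the help of Eq.~\eqref{eq:psi} gives
\begin{equation}
\label{eq:rep}
G(x)=\frac14\int_0^1\psi(t)\,E(tx)\,{\rm d}t\,,\qquad E(x)={}_2F_1\!\left(\tfrac34,\tfrac54;1;x\right).
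\end{equation}
This holds for $|x|<1$, and hence on the cut plane by analytic continuation. Euler's integral
\begin{equation}
E(x)=\frac1{\Gamma(\frac34)\Gamma(\frac14)}\int_0^1r^{-1/4}(1-r)^{-3/4}(1-rx)^{-5/4}\,{\rm d}r
\end{equation}
shows that $0<E(x)\leq E(0)=1$ for $x\leq0$. The Cauchy--Schwarz inequality in Eq.~\eqref{eq:rep} then gives $G(x_0)^2\leq\frac1{16}\int_0^1\psi^2\,{\rm d}t$. Together with Eq.~\eqref{eq:psi}, this proves Eq.~\eqref{eq:lemma}.

For $x_0=0$, equality holds exactly when $\psi$ is constant. Equation~\eqref{eq:rep} then gives $G(x)=G(0)\,{}_2F_1(\frac34,\frac54;2;x)$. Both sides of the inequality in Eq.~\eqref{eq:lemma} are continuous in $j\in L^2$. Smooth $j$ of compact support, which give form factors that satisfy (A2), therefore come arbitrarily close to equality.

%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}
\bibitem{Patt} B.~Patt and F.~Wilczek, \emph{Higgs-field portal into hidden sectors}, hep-ph/0605188.
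\bibitem{Frigerio} M.~Frigerio, A.~Pomarol, F.~Riva and A.~Urbano, \emph{Composite Scalar Dark Matter}, JHEP 07 (2012) 015, arXiv:1204.2808.
\bibitem{Gross} C.~Gross, O.~Lebedev and T.~Toma, \emph{Cancellation Mechanism for Dark-Matter--Nucleon Interaction}, Phys.\ Rev.\ Lett.\ 119 (2017) 191801, arXiv:1708.02253.
\bibitem{Ruhdorfer} M.~Ruhdorfer, E.~Salvioni and A.~Weiler, \emph{A Global View of the Off-Shell Higgs Portal}, SciPost Phys.\ 8 (2020) 027, arXiv:1910.04170.
\bibitem{EM} C.~Englert and M.~McCullough, \emph{Modified Higgs Sectors and NLO Associated Production}, JHEP 07 (2013) 168, arXiv:1303.1526.
\bibitem{CEM} N.~Craig, C.~Englert and M.~McCullough, \emph{New Probe of Naturalness}, Phys.\ Rev.\ Lett.\ 111 (2013) 121803, arXiv:1305.5251.
\bibitem{ABEM} Anisha, L.~Biermann, C.~Englert and M.~M\"uhlleitner, \emph{Phenomenology of a Kinetic Higgs Portal}, arXiv:2510.00686.
\bibitem{Detering} M.~Detering, C.~Englert, V.~Maura and T.~You, \emph{A phenomenological profile of Higgs portals at future colliders}, arXiv:2609.19258.
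\bibitem{Haisch} U.~Haisch, S.~Martellini and B.~A.~Stefanek, \emph{A triple-threat challenge for $T$ and $S$ at two loops}, arXiv:2611.15807.
\bibitem{LRV} I.~Low, R.~Rattazzi and A.~Vichi, \emph{Theoretical Constraints on the Higgs Effective Couplings}, JHEP 04 (2010) 126, arXiv:0907.5413.
\bibitem{Ahmed} A.~Ahmed, Z.~Chacko, I.~Flood, C.~Kilic and S.~Najjari, \emph{General form of effective operators from hidden sectors}, arXiv:2412.15067.
\bibitem{Hhat} C.~Englert, G.~F.~Giudice, A.~Greljo and M.~McCullough, \emph{The $\hat H$-Parameter: An Oblique Higgs View}, JHEP 09 (2019) 041, arXiv:1903.07725.
\bibitem{Meiman} N.~N.~Meiman, Sov.\ Phys.\ JETP 17 (1963) 830.
\bibitem{Okubo} S.~Okubo, \emph{Exact bounds for $K_{\ell3}$ decay parameters}, Phys.\ Rev.\ D 3 (1971) 2807.
\bibitem{BGL} C.~G.~Boyd, B.~Grinstein and R.~F.~Lebed, \emph{Constraints on form factors for exclusive semileptonic heavy to light meson decays}, Phys.\ Rev.\ Lett.\ 74 (1995) 4603, hep-ph/9412324.
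\bibitem{Caprini} I.~Caprini, \emph{Dispersive and chiral symmetry constraints on the light meson form factors}, Eur.\ Phys.\ J.\ C 13 (2000) 471, hep-ph/9907227.
\bibitem{Abbas} G.~Abbas, B.~Ananthanarayan, I.~Caprini, I.~Sentitemsu Imsong and S.~Ramanan, \emph{Theory of unitarity bounds and low energy form factors}, Eur.\ Phys.\ J.\ A 45 (2010) 389, arXiv:1004.4257.
\bibitem{Musk} N.~I.~Muskhelishvili, \emph{Singular Integral Equations}, Noordhoff (1953).
\bibitem{Duren} P.~L.~Duren, \emph{Theory of $H^p$ Spaces}, Academic Press (1970).
\bibitem{ATLAS} ATLAS Collaboration, Phys.\ Lett.\ B 842 (2023) 137963, arXiv:2301.10731.
\bibitem{Barger} V.~Barger, P.~Langacker, M.~McCaskey, M.~J.~Ramsey-Musolf and G.~Shaughnessy, \emph{LHC Phenomenology of an Extended Standard Model with a Real Scalar Singlet}, Phys.\ Rev.\ D 77 (2008) 035005, arXiv:0706.4311.
\bibitem{Noble} B.~Noble, \emph{Methods Based on the Wiener--Hopf Technique}, Pergamon (1958).
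\end{thebibliography}

\end{document}
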